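\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pt}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier extension estimates near affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10}
\keywords{Fourier extension operator, Radon transform, Besicovitch set}

\begin{abstract}
We study $L^p\to L^q$ bounds for the Fourier extension operator on an affine subspace of $\R^{d+1}$ and on its unit neighborhood. For the parabola and a strip in $\R^2$, we show that the bound fails on the whole segment of exponents left open by Bulj and Shiraki, and we find the exact rate of failure. Using the recently proved restriction and Kakeya maximal theorems, we then determine the full range of $(p,q)$, endpoints included, in every dimension and for every subspace, both for the entire paraboloid and for compact positively curved hypersurfaces. For planes in $\R^3$ we also treat negative curvature, where the range depends on an order of contact.
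\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$. Throughout, $\Sigma\subset\R^{d+1}$ is either a smooth compact hypersurface of nowhere vanishing Gaussian curvature, possibly with boundary, with surface measure $\mu$, or the paraboloid $\PP^d=\{(\xi,|\xi|^2):\xi\in\R^d\}$ with $d\mu=d\xi$. Writing $e(s)=e^{2\pi is}$, we consider the extension operator
\[
E_\Sigma f(x)=\int_\Sigma e(x\cdot\xi)f(\xi)\,d\mu(\xi),\qquad x\in\R^{d+1}.
\]
The restriction problem asks when $E_\Sigma$ maps $L^p(\Sigma)$ to $L^q(\R^{d+1})$. The planar case goes back to Fefferman, Stein and Zygmund \cite{Fef70,Zyg74}. For spheres and paraboloids in higher dimensions it is solved in a recent preprint of OpenAI \cite{OAI26}; see \cite{XW26b} for an exposition and \cite{Chu26} for the endpoint line on the sphere.

A finer question is how much of $E_\Sigma f$ can live near a given plane. Bennett and Nakamura \cite{BN21}, and Bennett, Nakamura and Shiraki \cite{BNS24}, approached it through the Radon and $k$-plane transforms of $|E_\Sigma f|^2$. Bulj and Shiraki \cite{BS25} posed the $L^p\to L^q$ version for $d=1$. In general dimension their question reads as follows.

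\begin{problem}\label{prob}
Let $V\subset\R^{d+1}$ be a linear subspace of dimension $1\le k\le d$ and let $\Omega_V=\{x:\operatorname{dist}(x,V)\le1/2\}$. For which $(p,q)\in[1,\infty]^2$ do the estimates
\begin{align}
\|E_\Sigma f\|_{L^q(\Omega_V)}&\le C\|f\|_{L^p(\Sigma)},\label{S}\\
\|E_\Sigma f\|_{L^q(V)}&\le C\|f\|_{L^p(\Sigma)}\label{R}
\end{align}
hold for all bounded, compactly supported $f$?
\end{problem}

Modulating $f$ translates $E_\Sigma f$, so this covers affine subspaces. By approximation, one may equally test on Schwartz functions. We describe ranges of $(\frac1p,\frac1q)$ using the points in Figure~\ref{fig}:
\begin{gather*}
\pt O=(0,0),\quad \pt A=(1,0),\quad \pt B=\big(\tfrac d{2d+2},\tfrac d{2d+2}\big),\quad \pt C=\big(\tfrac12,\tfrac12\big),\\
\pt D=\big(0,\tfrac12\big),\quad \pt E=\big(\tfrac d{2d+1},\tfrac d{2d+1}\big),\quad \pt F=\big(\tfrac{d-1}{2d},\tfrac12\big).
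\end{gather*}
A vector or subspace is \emph{horizontal} if it lies in $\R^d\times\{0\}$.

For $d=1$, Theorems 3 and 4 of \cite{BS25} solve Problem~\ref{prob} with one exception. When $\Sigma=\PP^1$ and $V$ is not horizontal, the estimate \eqref{S} was left undecided on the open segment $(\pt B,\pt D)$. Our first result decides it.

\begin{theorem}\label{t:plane}
Let $\Sigma=\PP^1$ and let $V$ be a non-horizontal line. Suppose that $\frac1p+\frac1q=\frac12$ and $2<q\le4$. For $N\ge2$, the best constant in \eqref{S} over functions supported in $|\xi|\le N$ is comparable to $(\log N)^{1/q}$.

Consequently, \eqref{S} holds if and only if $(\frac1p,\frac1q)\in\triangle\pt{BAD}\setminus([\pt B,\pt D]\cup[\pt D,\pt E))$.
\end{theorem}

We turn to higher dimensions, beginning with compact hypersurfaces. Let $\nn(\xi)$ be a unit normal to $\Sigma$ at $\xi$. We call $\Sigma$ \emph{positively curved} if its second fundamental form is definite.

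\begin{theorem}\label{t:compact}
Let $d\ge2$ and let $\Sigma$ be compact.
\begin{enumerate}[(a)]
\item Suppose that $\nn(\xi)\notin V$ for all $\xi\in\Sigma$, or that $\Sigma$ is positively curved and $k<d$. Then each of \eqref{S} and \eqref{R} holds if and only if $q\ge\max\{2,p'\}$.
\item Suppose that $\Sigma$ is positively curved, $k=d$, and $\nn(\xi)\in V$ at some interior point $\xi$. Then each of \eqref{S} and \eqref{R} holds if and only if
\begin{equation}\label{foldrange}
\frac{d+1}q\le\frac d{p'}\qquad\text{and}\qquad\frac1p+\frac{2d}q<d,
\end{equation}
that is, on the quadrilateral $\pt{OAED}$ with the side $[\pt E,\pt D]$ removed.
\end{enumerate}
\end{theorem}

Part (a) is elementary. In part (b), the case $p=2$ falls under the estimates of Greenleaf and Seeger for one-sided folds \cite{GS94}. The exponent $5/2$ given by $\pt E$ when $d=2$ was found by Bennett and Seeger \cite{BeSe09} in a related problem with two-sided folds, where $E_{\mathbb S^2}f$ is restricted to large spheres. Note that $\pt E$ is admissible when $d=1$, but never when $d\ge2$.

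A negatively curved surface can be tangent to a line to high order. For $d=2$ and $V=\omega^\perp$, let $\Phi$ be a local defining function of $\Sigma$. Let $\kappa\in\{1,2,\dots,\infty\}$ be the maximum over $\xi\in\Sigma$ of the order of vanishing of $s\mapsto\Phi(\xi+s\omega)$ at $s=0$. The case $\kappa=1$ is covered by Theorem~\ref{t:compact}(a).

\begin{theorem}\label{t:R3}
Let $\Sigma\subset\R^3$ be compact, let $V=\omega^\perp$, and let $2\le\kappa\le\infty$. Then \eqref{S} and \eqref{R} hold if
\begin{equation}\label{kapparange}
\frac1p+\frac4q<2\qquad\text{and}\qquad\frac1p+\Big(2-\frac1\kappa\Big)\frac1q\le1,
\end{equation}
where the second inequality is required to be strict when $p>q$. These conditions are also necessary, provided that $\kappa$ is attained at an interior point and either $\kappa<\infty$ or $\Sigma$ is real analytic.
\end{theorem}

For a non-analytic surface with an interior point of infinite order, our examples leave only the exponents with $\frac1p+\frac2q=1$ and $q<p<\infty$. We do not decide those.

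For the paraboloid, the answer depends on the dimension of $V$ with respect to parabolic dilations. Put $k_*=k$ if $V$ is horizontal and $k_*=k+1$ otherwise, and consider the condition
\begin{equation}\label{scaling}
\frac{\max\{d,k_*\}}q\le\frac d{p'}\le\frac{d+2}q.
\end{equation}

\begin{theorem}\label{t:parab}
Let $d\ge1$ and $\Sigma=\PP^d$.
\begin{enumerate}[(a)]
\item If $V$ contains a nonzero horizontal vector, then \eqref{S} holds if and only if \eqref{scaling} holds and either $p<q$ or $p=q=2$. This range is $\triangle\pt{ABC}\setminus[\pt B,\pt C)$ when $k_*\le d$, and $\triangle\pt{ABE}\setminus[\pt B,\pt E]$ when $k_*=d+1$.
\item If $V$ is a non-horizontal line, then \eqref{S} holds if and only if \eqref{scaling} holds,
\[
q\ge2,\qquad\frac dp+\frac1q>\frac d2,
\]
and, in the case $d=1$ and $p>q$, also $\frac1p+\frac2q<1$. For $d\ge2$ this range is the quadrilateral $\pt{ACFB}$ with the side $[\pt B,\pt F]$ removed.
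\item The estimate \eqref{R} holds if and only if \eqref{S} holds and $k_*/q=d/p'$.
\end{enumerate}
\end{theorem}

The preprint \cite{OAI26} enters only through Theorem~\ref{t:input} below, which we use as a black box. It is needed for sufficiency in Theorem~\ref{t:parab} when $d\ge2$, and in Theorem~\ref{t:compact}(b) when $d\ge3$. Theorems~\ref{t:plane} and~\ref{t:R3}, and all the necessary conditions, are independent of it. For the paraboloid the dependence cannot be avoided, since on $[\pt A,\pt B)$ the estimate \eqref{S} implies the global restriction estimate by dilation.

Theorem~\ref{t:compact}(b) leads to an extension problem for the outline of the projection of $\Sigma$ to $V$. This outline is an arbitrary positively curved hypersurface in $\R^d$, and we are not aware of a proof of the restriction conjecture in that generality for $d\ge4$. However, we need a sharp local estimate only at an exponent slightly above $2+\frac1d$. That close to $2$, the method of Wang and Wu \cite{WW24} requires no incidence information beyond the Kakeya maximal inequality, and it applies to every positively curved hypersurface.

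\begin{figure}[ht]
\begin{tikzpicture}[scale=7]
\draw[->] (0,0)--(1.08,0) node[right]{$\frac1p$};
\draw[->] (0,0)--(0,0.58) node[above]{$\frac1q$};
\draw (1,0)--(1/2,1/2)--(0,1/2);
\draw (1,0)--(2/5,2/5);
\draw (1,0)--(1/3,1/3);
\draw[dotted] (0,0)--(1/2,1/2);
\draw[dashed] (2/5,2/5)--(0,1/2);
\draw[dashed] (1/3,1/3)--(1/4,1/2);
\node[below left] at (0,0){$\pt O$};
\node[below] at (1,0){$\pt A$};
\node[below] at (1/3,1/3){$\pt B$};
\node[above] at (1/2,1/2){$\pt C$};
\node[left] at (0,1/2){$\pt D$};
\node[above] at (2/5,2/5){$\pt E$};
\node[above] at (1/4,1/2){$\pt F$};
\end{tikzpicture}
\caption{The exponents for $d=2$.}\label{fig}
\end{figure}

\subsection*{Structure of the paper}
Section~\ref{s:prelim} states the restriction and Kakeya theorems and proves some general lemmas, including the two constructions behind our endpoint counterexamples. Section~\ref{s:osc} contains the main analytic work: a bound for a model operator with a fold, and a restriction theorem for measures on $\R^n$ with Fourier decay $|x|^{-n/2}$. Compact hypersurfaces are treated in Section~\ref{s:compact} and the paraboloid in Section~\ref{s:parab}. Theorem~\ref{t:plane} is proved in Section~\ref{s:plane}.

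\subsection*{Notation}
We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $\Sigma$, $V$, the exponents and any subscripts. We write $X\sim Y$ if also $Y\lesssim X$. The orthogonal projection onto $V$ is $\pi$, and $\check h$ is the inverse Fourier transform of $h$. For $S\subset\Sigma$, the best constant in \eqref{S} over functions supported in $S$ is $\CC(S)$. A \emph{$\delta$-tube} is the $\delta$-neighborhood of a unit segment.

\section{Preliminaries}\label{s:prelim}

\subsection{The restriction and Kakeya theorems}

\begin{theorem}\label{t:input}
\begin{enumerate}[(a)]
\item For $d\ge1$, the operator $E_{\PP^d}$ is bounded from $L^p(\R^d)$ to $L^q(\R^{d+1})$ when $(\frac1p,\frac1q)\in[\pt A,\pt B)$.
\item For $n\ge2$, every family of $\delta$-tubes in $\R^n$ with $\delta$-separated directions satisfies
\[
\int\Big(\sum_T1_T\Big)^{n/(n-1)}\lesssim_\eps\delta^{-\eps}\sum_T|T|.
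\]
\end{enumerate}
\end{theorem}

In the plane these are theorems of Zygmund \cite{Zyg74} and C\'ordoba \cite{Cor77}. In higher dimensions, \cite{OAI26} proves the $L^q\to L^q$ extension estimate for a compact piece of $\PP^d$ for all $q>2(d+1)/d$. This implies (a) by the bilinear argument of Tao, Vargas and Vega \cite[Theorems 2.2 and 2.3]{TVV98} and scaling. It implies (b) by the classical randomization argument; see \cite{BCSS89}.

\subsection{Elementary observations}

\begin{lemma}\label{l:elem}
\begin{enumerate}[(a)]
\item The estimate \eqref{R} implies \eqref{S}. The converse holds for functions supported in a fixed compact set. The validity of \eqref{S} does not depend on the width of $\Omega_V$.
\item Suppose that $\pi_*(1_S\mu)$ has density at most $W$, and that $f$ is supported in $S$. Then $E_\Sigma f|_V=\check h$ with $\|h\|_p\le W^{1/p'}\|f\|_p$. If also $\mu(S)<\infty$, then \eqref{R} holds for such $f$ whenever $q\ge\max\{2,p'\}$.
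\item The condition $q\ge\max\{2,p'\}$ is necessary for \eqref{S}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first and last claims follow from translation invariance, by Fubini's theorem and by covering. For the converse, take $\psi\in\mathcal S(V^\perp)$ with $\widehat\psi=1$ on the projection of the compact set to $V^\perp$. Then $E_\Sigma f(y)=\int_{V^\perp}E_\Sigma f(y-z)\psi(z)\,dz$. The inequalities of Minkowski and H\"older give $\|E_\Sigma f\|_{L^q(V)}\lesssim\sup_a\|E_\Sigma f\|_{L^q(\Omega_V+a)}$.

(b) Let $h$ be the density of $\pi_*(f\mu)$. The bound is clear for $p=1$ and $p=\infty$, and follows in general by interpolation. For the last claim use the Hausdorff--Young and H\"older inequalities.

(c) The Gauss map is a local diffeomorphism, so $\nn(\xi)\notin V$ at some interior point $\xi$. There $\pi|_\Sigma$ is a submersion. By (a), the estimate \eqref{S} therefore gives $\|\check h\|_q\lesssim\|h\|_p$ for $h$ supported in a small ball of $V$. Shrinking bump functions force $q\ge p'$. A fixed bump multiplied by $e(\lambda|y|^2)$, with $\lambda\to\infty$, forces $q\ge2$.
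\end{proof}

\subsection{Two lower bounds}
The first lemma adapts H\"ormander's translation argument \cite{Hor60}.

\begin{lemma}\label{l:translate}
Let $p>q$ and $\frac1r=\frac1q-\frac1p$. If $S_1,\dots,S_J\subset\Sigma$ are disjoint, then
\[
\CC\Big(\bigcup_jS_j\Big)\ge\Big(\sum_j\CC(S_j)^r\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
We may assume that the left side is finite. Take $f_j$ supported in $S_j$ with $\|f_j\|_p=1$, and take $c_j\ge0$ with $\|(c_j)\|_{\ell^p}=1$. For $v\in V$, the function $f(\xi)=\sum_jc_je(-jv\cdot\xi)f_j(\xi)$ has $\|f\|_p=1$. Since $\Omega_V+v=\Omega_V$ and $q<\infty$,
\[
\|E_\Sigma f\|_{L^q(\Omega_V)}^q\longrightarrow\sum_jc_j^q\|E_\Sigma f_j\|_{L^q(\Omega_V)}^q\qquad\text{as }|v|\to\infty.
\]
Now optimize over $f_j$ and $c_j$.
\end{proof}

The second lemma is a quantitative form of the argument of Beckner, Carbery, Semmes and Soria \cite{BCSS89}, which was applied to horizontal strips in \cite{BS25}.

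\begin{lemma}\label{l:besi}
Let $X$ be $V$ or $\R^{d+1}$, with $n=\dim X\ge2$, and let $L$ be an invertible linear map of $X$. Let $q\ge2$ and $0<\delta<1/2$. Suppose we are given $\sim\delta^{1-n}$ disjoint sets $\theta_i\subset\Sigma$ and $\delta$-tubes $T_i\subset X$ such that $|E_\Sigma1_{\theta_i}|\ge a$ on $LT_i$. Then there is $f$ with $|f|=1_{\bigcup\theta_i}$ and
\[
\|E_\Sigma f\|_{L^q(LB)}\gtrsim a\,|\det L|^{1/q}\big(\log\tfrac1\delta\big)^{\frac12-\frac1q}.
\]
Here $B\subset X$ is a ball about the origin whose radius depends only on $n$.
\end{lemma}

\begin{proof}
Keich \cite{Kei99} constructed a bounded planar set that contains a unit segment in every direction and whose $\delta$-neighborhood has area $O(1/\log\frac1\delta)$. Take its product with a cube. The $\delta$-neighborhood $K\subset B$ of this product has $|K|\lesssim1/\log\frac1\delta$ and contains a translate of every $T_i$. Modulate $1_{\theta_i}$ to a function $f_i$ such that $|E_\Sigma f_i|\ge a$ on a translate of $LT_i$ inside $LK$. By averaging over signs, some $f=\sum\pm f_i$ satisfies
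\[
\|E_\Sigma f\|_{L^2(LK)}^2\ge\sum_i\|E_\Sigma f_i\|_{L^2(LK)}^2\gtrsim a^2|\det L|.
\]
H\"older's inequality on $LK$ finishes the proof.
\end{proof}

\subsection{Summation on a critical line}
We use Bourgain's interpolation argument \cite{Bou85} in the following form.

\begin{lemma}\label{l:bourgain}
Let $a,b>0$, and suppose that $\|T_j\|_{L^p\to L^q}\lesssim_{p,q}2^{-j(a/p'-b/q)}$ for $j\ge0$ and all $(\frac1p,\frac1q)$ in an open set $U\subset(0,1)^2$. Then $\sum_jT_j$ is bounded at every point of $U$ with $a/p'=b/q$ and $p\le q$.
\end{lemma}

\begin{proof}
Fix a point of $U$ on the line $a/p'=b/q$, and let $1/q_\pm=1/q\pm\eta$ with $\eta$ small. For each $J\in\mathbb Z$,
\[
\Big\|\sum_{j\le J}T_jf\Big\|_{q_+}\lesssim2^{Jb\eta}\|f\|_p,\qquad\Big\|\sum_{j>J}T_jf\Big\|_{q_-}\lesssim2^{-Jb\eta}\|f\|_p.
\]
Chebyshev's inequality and the optimal choice of $J$ show that the sum has weak type $(p,q)$. Real interpolation along the line gives $L^p\to L^{q,p}$, and $L^{q,p}\subset L^q$ when $p\le q$.
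\end{proof}

\section{Oscillatory integrals on a hyperplane}\label{s:osc}

In this section $d\ge2$, $m=d-1$ and $Q=[-1,1]^m$. A smooth function $\gamma$ on $3Q$ is \emph{elliptic} if $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $\nabla^2\gamma$ stays within a small dimensional constant of the identity. Constants may depend on upper bounds for the derivatives of $\gamma$, but not otherwise on $\gamma$. If $v_0+\rho Q\subset Q$, then ellipticity and these bounds are inherited by the rescaled function
\begin{equation}\label{rescale}
v\mapsto\rho^{-2}\big(\gamma(v_0+\rho v)-\gamma(v_0)-\rho\nabla\gamma(v_0)\cdot v\big).
\end{equation}

\begin{proposition}\label{p:fold}
If $\gamma$ is elliptic, then for either sign the operator
\[
Tf(y,t)=\int_{-1}^1\int_Qe\big(y\cdot v+t(\gamma(v)\pm u^2)\big)f(u,v)\,dv\,du
\]
is bounded from $L^p$ to $L^q(\R^d)$ in the range \eqref{foldrange}.
\end{proposition}

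\begin{proposition}\label{p:decay}
Let $n\ge1$ and let $\nu$ be a finite positive measure on $\R^n$ with $|\widehat\nu(x)|\le|x|^{-n/2}$. Then $\|\widehat g\|_{L^{p'}(\nu)}\lesssim_\nu\|g\|_{L^{q'}(\R^n)}$ if $\frac1p+\frac2q<1$, and also if $\frac1p+\frac2q=1$ and $p\le q$.
\end{proposition}

Proposition~\ref{p:fold} rests on two lemmas. Put
\[
E_\gamma g(y,t)=\int e(y\cdot v+t\gamma(v))g(v)\,dv,\qquad p_0=2+\frac4{3m},\qquad\pt G=\Big(\frac1{p_0},\frac1{p_0}\Big).
\]

\begin{lemma}\label{l:local}
If $g$ is supported in $2Q$ and $B_R\subset\R^d$ is a ball of radius $R\ge1$, then
\[
\int_{B_R}|E_\gamma g|^{p_0}\lesssim_\eps R^{\frac13+\eps}\|g\|_{p_0}^{p_0}.
\]
\end{lemma}

\begin{proof}
We follow the scheme of \cite{WW24}, as presented in \cite{XW26a}, but omit the two-ends reduction. The symbol $\lessapprox$ hides factors $C_\eps R^{O(\eps)}$, and we ignore errors of size $O(R^{-10d}\|g\|_2)$.

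Take the standard wave packet decomposition $g=\sum_Tg_T$; see \cite{Guth16,WW24}. Each tube $T$ has length $\sim R$ and radius $R^{1/2+\eps}$. It is associated with a cap $\theta$ of radius $R^{-1/2}$ from a boundedly overlapping cover, and it is normal to the graph of $\gamma$ at the center of $\theta$. The function $E_\gamma g_T$ is negligible on $B_{2R}\setminus T$. Writing $g_\W=\sum_{T\in\W}g_T$ for a family $\W$, we have
\[
\|g_\W\|_2^2\lesssim\sum_{T\in\W}\|g_T\|_2^2,\qquad\sum_{T\text{ associated with }\theta}\|g_T\|_2^2\lesssim\|g\|_{L^2(3\theta)}^2.
\]
Let $s=2+\frac4m$. The refined decoupling theorem \cite[Theorem 4.2]{GIOW20}, combined with $\|E_\gamma g_T\|_s\lesssim\|g_T\|_2$, states the following. If $Y\subset B_{2R}$ is a union of $R^{1/2}$-cubes, each meeting $O(M)$ tubes of $\W$, then
\begin{equation}\label{refdec}
\int_Y|E_\gamma g_\W|^s\lessapprox M^{2/m}\sum_{T\in\W}\|g_T\|_2^s.
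\end{equation}

Discard the packets with $\|g_T\|_2\le R^{-100d}\|g\|_2$. After dyadic decompositions that cost a power of $\log R$, it suffices to bound $\int_Y|E_\gamma g_\W|^{p_0}$ in the following situation.
\begin{itemize}
\item $\T$ is a family with $\|g_T\|_2\sim a$, in which each cap that occurs has $\sim P$ tubes.
\item $Y$ is a union of $R^{1/2}$-cubes, each of which meets $\sim M$ tubes of $\T$.
\item $\W\subset\T$, and each tube of $\W$ meets $\sim\lambda R^{1/2}$ cubes of $Y$.
\end{itemize}
On a cube of $Y$ only the packets whose tubes meet it contribute. Plancherel's theorem in $y$, applied cube by cube, gives
\begin{equation}\label{L2}
\int_Y|E_\gamma g_\W|^2\lesssim\lambda Ra^2\#\W.
\end{equation}

Any $\T'\subset\T$ splits into $\lessapprox P$ families with separated directions. Hence Theorem~\ref{t:input}(b) in $\R^d$ gives
\[
\int\Big(\sum_{T\in\T'}1_{CT}\Big)^{d/m}\lessapprox P^{1/m}\#\T'\,|T|,
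\]
where the dilate $CT$ contains all cubes that meet $T$. With $\T'=\T$ we obtain $M^{d/m}|Y|\lessapprox P^{1/m}\#\T\,|T|$. With $\T'=\W$, H\"older's inequality applied to $\int_Y\sum_\W1_{CT}\gtrapprox\lambda\#\W\,|T|$ gives $\lambda^d\#\W\,|T|\lessapprox P|Y|$. Together these yield
\begin{equation}\label{incidence}
\lambda M^{1/m}\lessapprox P^{1/m}(\#\T/\#\W)^{1/d}.
\end{equation}
Since $p_0=\frac23\cdot2+\frac13s$, H\"older's inequality and \eqref{refdec}--\eqref{incidence} imply
\[
\int_Y|E_\gamma g_\W|^{p_0}\lessapprox R^{2/3}(\lambda M^{1/m})^{2/3}a^{p_0}\#\W\lessapprox R^{2/3}P^{\frac2{3m}}a^{p_0}\#\T.
\]
Finally, $p_0/2=1+\frac2{3m}$, so
\[
P^{\frac2{3m}}a^{p_0}\#\T=\frac{\#\T}P(Pa^2)^{p_0/2}\lesssim\sum_\theta\|g\|_{L^2(3\theta)}^{p_0}\lesssim R^{-1/3}\|g\|_{p_0}^{p_0}.\qedhere
\]
\end{proof}

The next lemma removes the loss of $R^\eps$ away from the diagonal, using the Whitney decomposition of \cite{TVV98}. Let $U$ be the set of interior points of $\triangle\pt{AGC}$ with $q<4$.

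\begin{lemma}\label{l:shell}
Let $(\frac1p,\frac1q)\in U$ and $0<\delta\le1$. If $h$ is supported in $N_\delta=\{(v,\tau):v\in Q,\ |\tau-\gamma(v)|\le\delta\}$, then
\[
\|\check h\|_q\lesssim\delta^\beta\|h\|_p,\qquad\beta=\beta(p,q)=\frac{d+1}2\Big(\frac1{p'}-\frac1q\Big).
\]
\end{lemma}

\begin{proof}
We first prove the estimate with a loss. Cover $\R^d$ by boundedly overlapping balls $B$ of radius $R=1/\delta$. Let $\psi_B$ be translates of the $R$-dilate of a fixed Schwartz function, chosen so that $|\psi_B|\ge1$ on $B$ and $\widehat\psi_B$ is supported in $B(0,\delta)$. Put $h_B=h*\widehat\psi_B$. Then $\|(\|h_B\|_p)_B\|_{\ell^p}\lesssim\|h\|_p$ for $p=2$ and $p=\infty$, and hence for $p=p_0$. Slice the support of $h_B$ into vertical translates of the graph of $\gamma$. Lemma~\ref{l:local} gives
\[
\|\check h\|_{L^{p_0}(B)}\le\|\check h_B\|_{L^{p_0}(B)}\lesssim_\eps\delta^{\frac1{p_0'}-\frac1{3p_0}-\eps}\|h_B\|_{p_0}=\delta^{\beta(p_0,p_0)-\eps}\|h_B\|_{p_0}.
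\]
Sum over $B$, and interpolate with the trivial bounds at $\pt A$ and $\pt C$, where $\beta=0$. This shows that
\begin{equation}\label{lossy}
\|\check h\|_q\lesssim_\eps\delta^{\beta-\eps}\|h\|_p\qquad\text{on }\triangle\pt{AGC}.
\end{equation}

Next, let $p_1=4d/(3d-2)$. By \cite[Theorem 2.3]{TVV98}, if $g_1$ and $g_2$ have supports in $Q$ at distance $\sim1$, then $\|E_\gamma g_1E_\gamma g_2\|_2\lesssim\|g_1\|_{p_1}\|g_2\|_{p_1}$. For $h_1,h_2$ supported in the corresponding parts of $N_\delta$, slicing gives
\[
\|\check h_1\check h_2\|_2\lesssim\delta^{2/p_1'}\|h_1\|_{p_1}\|h_2\|_{p_1},\qquad\text{where }\frac2{p_1'}=2\beta(p_1,4)+\frac1{2d}.
\]
A point of $U$ is a convex combination of $(\frac1{p_1},\frac14)$, with positive weight, and a point of $\triangle\pt{AGC}$. Bilinear interpolation with \eqref{lossy} therefore produces $\eta=\eta(p,q)>0$ such that
\begin{equation}\label{gain}
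\|\check h_1\check h_2\|_{q/2}\lesssim\delta^{2\beta+\eta}\|h_1\|_p\|h_2\|_p.
\end{equation}

Choose $J$ with $4^{-J-1}<\delta\le4^{-J}$. Partition $Q\times Q$ into products $I\times I'$ of dyadic cubes of side $2^{-j}$, $0\le j\le J$, whose distance is $\sim2^{-j}$ if $j<J$ and $\lesssim2^{-j}$ if $j=J$. Let $h_I$ be the part of $h$ over $I$. Each pair lies in a cube $v_0+\rho Q\subset Q$ with $2^{-j}\le\rho\lesssim2^{-j}$. The affine change of variables behind \eqref{rescale} replaces $\delta$ by $\delta\rho^{-2}$ and contributes the factor $\rho^{2\beta}$ to the ratio $\|\check h\|_q/\|h\|_p$. Using \eqref{gain} for $j<J$ and \eqref{lossy} for $j=J$, we get
\[
\|\check h_I\check h_{I'}\|_{q/2}\lesssim4^{-\eta(J-j)}\delta^{2\beta}\|h_I\|_p\|h_{I'}\|_p.
\]
For fixed $j$, the product $\check h_I\check h_{I'}$ has $y$-frequencies in the cube $I+I'$, and the doubles of these cubes have bounded overlap. Since $1\le q/2\le2$, the $L^{q/2}$ norm of the sum of these products is bounded by a constant times the $\ell^{q/2}$ sum of their norms \cite[Lemma 6.1]{TVV98}. As $p\le q$, we conclude that
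\[
\|\check h\|_q^2\lesssim\delta^{2\beta}\sum_{j\le J}4^{-\eta(J-j)}\Big(\sum_{I\text{ of side }2^{-j}}\|h_I\|_p^q\Big)^{2/q}\lesssim\delta^{2\beta}\|h\|_p^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fold}]
Let $T_j$ be the part of $T$ with $2^{-j-1}<|u|\le2^{-j}$. Substituting $\tau=\gamma(v)\pm u^2$, we have $T_jf=\check h$, where $h$ is supported in $N_{4^{-j}}$ and $\|h\|_p\lesssim2^{j/p'}\|f\|_p$. By Lemma~\ref{l:shell},
\[
\|T_j\|_{L^p\to L^q}\lesssim2^{-j(\frac d{p'}-\frac{d+1}q)}\qquad\text{on }U.
\]
Since $2<2+\frac1d<p_0$, the point $\pt E$ lies strictly between $\pt G$ and $\pt C$. Thus $U$ contains all points of $(\pt A,\pt E)$ that are close to $\pt E$. Lemma~\ref{l:bourgain} and interpolation with $\pt A$ show that $T$ is bounded on $[\pt A,\pt E)$.

For $q>2$, the Hausdorff--Young inequality gives $\|T_jf\|_q\le\|h\|_{q'}\lesssim2^{-j(1-2/q)}\|f\|_\infty$. So $T$ is bounded on $[\pt O,\pt D)$. The convex hull of these two segments is the range \eqref{foldrange}.
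\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:decay}]
We shall prove that if $|g|\le1_F$ and $|F|=1$, then
\begin{equation}\label{level}
\nu\{|\widehat g|>\lambda\}\lesssim_{n,s}\lambda^{-s}\qquad\text{for every }s>1.
\end{equation}
The hypothesis is preserved when $\widehat\nu(x)$ is replaced by $\rho^{n/2}\widehat\nu(\rho x)$. So \eqref{level} rescales to $\|\widehat g\|_{L^{s,\infty}(\nu)}\lesssim|F|^{1-1/(2s)}$ for sets $F$ of any measure. By real interpolation, the Fourier transform maps $L^{q'}$ to $L^{q/2,q'}(\nu)$ for $2<q<\infty$. This space embeds in $L^{p'}(\nu)$ under either condition in the proposition. The case $q=\infty$ is trivial.

Since $|\widehat g|\le1$, it suffices to prove \eqref{level} for small $\lambda$. Let $F_0$ be the part of $F$ lying in unit lattice cubes that meet $F$ in measure at most $\lambda^2$. Then $|F_0\cap B(x,r)|\lesssim\min\{r^n,\lambda^2(1+r)^n,1\}$. Summing over dyadic $r$ gives
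\[
\int|\widehat{g1_{F_0}}|^2\,d\nu\le\iint_{F_0\times F_0}|x-x'|^{-n/2}\,dx\,dx'\lesssim\lambda.
\]
Hence $\nu\{|\widehat{g1_{F_0}}|>\lambda/2\}\lesssim\lambda^{-1}$.

The rest of $F$ lies in at most $M=\lambda^{-2}$ unit cubes; let $X$ be the set of their centers. We split it into sparse pieces, as in Tao \cite{Tao99}. Fix a large integer $L$ and put $R_i=M^{12^i}$. For every $x\in X$ there is $0\le i<L$ with
\[
\#(X\cap B(x,R_{i+1}))\le M^{1/L}\,\#(X\cap B(x,R_i)).
\]
Among the points with a given $i$, choose a maximal $2R_i$-separated subset $Y_i$. A ball of radius $R_{i+1}/4$ contains at most $M^{1/L}$ points of $Y_i$. Indeed, the balls $B(y,R_i)$ around these points are disjoint, and we may apply the last inequality at the point for which $\#(X\cap B(y,R_i))$ is smallest. So $Y_i$ splits into at most $M^{1/L}$ sets, each of which is $R_{i+1}/4$-separated.

It follows that $g1_{F\setminus F_0}$ is a sum of at most $K=LM^{1/L}$ functions $G=\sum_yg_y$ of the following kind. There are at most $M$ terms $g_y$, and they are restrictions of $g$ to disjoint subsets of balls $B(y,3R)$. The centers $y$ are $R^{12}/4$-separated, and $M\le R\le M^{12^L}$. Put $\sigma=\lambda/(2K)$, so that $\sigma\ge1/R$ for small $\lambda$. We claim that
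\begin{equation}\label{sparse}
\nu\{|\widehat G|>\sigma\}\lesssim\sigma^{-1}(\log R)^{1/2}.
\end{equation}
Summing \eqref{sparse} over the $K$ functions gives $O_L(\lambda^{-1-4/L}(\log\frac1\lambda)^{1/2})$, which proves \eqref{level}.

To prove the claim, tile frequency space by cubes $\Delta$ of side $1/R$ and set $a_\Delta=\sum_y\sup_{2\Delta}|\widehat g_y|^2$. The Plancherel--P\'olya inequality gives $\sum_\Delta|\Delta|a_\Delta\lesssim\sum_y\|g_y\|_2^2\le1$. If $\Delta$ meets $\{|\widehat G|>\sigma\}$, then $a_\Delta\ge\sigma^2/M\ge R^{-3}$, so there are $O(R^{n+3})$ such cubes. Let $1_\Delta\le\psi_\Delta\le1_{2\Delta}$ be a smooth bump adapted to $\Delta$. Convolving the decay bound with $|\widehat\psi_\Delta|$ gives $|\widehat{\psi_\Delta\nu}(x)|\lesssim|x|^{-n/2}$. Expanding the square and using the separation of the centers, we obtain
\[
\int|\widehat G|^2\psi_\Delta\,d\nu\le a_\Delta\nu(2\Delta)+O(R^{-6n}).
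\]
By Chebyshev's inequality,
\[
\nu\{|\widehat G|>\sigma\}\le\sum_\Delta\nu(2\Delta)\min\{1,\sigma^{-2}a_\Delta\}+O(R^{5-5n}).
\]
Let $H=\sum_\Delta\min\{1,\sigma^{-2}a_\Delta\}1_\Delta$, so that $\|H\|_2^2\le\|H\|_1\lesssim\sigma^{-2}$. Take a Schwartz function $\varphi\ge1_{[-2,2]^n}$ with Fourier support in the unit ball, and put $\varphi_R=R^n\varphi(R\,\cdot)$. The last sum is at most
\[
\int H\,(\nu*\varphi_R)\lesssim\int_{|x|\le R}|\widehat H(x)||x|^{-n/2}\,dx\lesssim R^{-n}\|H\|_1+(\log R)^{1/2}\|H\|_2,
\]
where we split the integral at $|x|=R^{-2}$. This proves \eqref{sparse}.
\end{proof}

\section{Proof of Theorems~\ref{t:compact} and~\ref{t:R3}}\label{s:compact}

\subsection{Initial reductions}
By Lemma~\ref{l:elem}(a), the estimates \eqref{S} and \eqref{R} are equivalent. For sufficiency, we may work near a single point $\xi_0\in\Sigma$, extending $\Sigma$ slightly if $\xi_0$ is on the boundary.

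If $\nn(\xi_0)\notin V$, then $\pi|_\Sigma$ is a submersion near $\xi_0$. Lemma~\ref{l:elem}(b) gives \eqref{R} there for $q\ge\max\{2,p'\}$, and this range contains all the others under consideration.

If $\nn(\xi_0)\in V$, choose orthonormal coordinates $(u,v,\tau)$ centered at $\xi_0$, with $u\in V^\perp$, $(v,\tau)\in V$ and the $\tau$-axis normal to $\Sigma$. Then $\Sigma$ is locally a graph $\tau=\phi(u,v)$ with $\phi(0)=0$ and $\nabla\phi(0)=0$. After absorbing the surface density into $f$, we must bound
\begin{equation}\label{Tphi}
T^\phi f(y,t)=\int e(y\cdot v+t\phi(u,v))f(u,v)\,du\,dv.
\end{equation}
Suppose that $\nabla_u^2\phi(0)$ is definite. The Morse lemma with parameters provides a change of variables $(u,v)\mapsto(\tilde u,v)$ such that
\begin{equation}\label{morse}
\phi=\gamma(v)\pm|\tilde u|^2.
\end{equation}
Here $\nabla^2\gamma(0)$ is the Schur complement of $\nabla_u^2\phi(0)$ in $\nabla^2\phi(0)$.

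\subsection{Positive curvature and folds}\label{ss:fold}
Let $\Sigma$ be positively curved, so that \eqref{morse} holds. If $k<d$, then $\tilde u$ has at least two components. The image of Lebesgue measure on a bounded set under $(\tilde u,v)\mapsto(v,\gamma(v)\pm|\tilde u|^2)$ then has bounded density. Lemma~\ref{l:elem}(b) gives sufficiency in Theorem~\ref{t:compact}(a).

If $k=d$, then $\nabla^2\gamma(0)$ is definite. After linear changes of variables and a parabolic rescaling of a small neighborhood, $\gamma$ is elliptic. Proposition~\ref{p:fold} gives sufficiency in Theorem~\ref{t:compact}(b).

When $d=2$, the Schur complement is a scalar. After a shear in $(y,t)$, the same argument therefore applies near any point at which
\begin{equation}\label{foldpt}
\phi_u=0,\qquad\phi_{uu}\ne0,\qquad\det\nabla^2\phi\ne0.
\end{equation}
This settles points of contact of order $2$ in Theorem~\ref{t:R3}. If $\phi$ depends smoothly on a further parameter, then so does \eqref{morse}. The neighborhood and the bound are then locally uniform in that parameter.

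\subsection{Contact of higher order}
Let $d=2$. The range in Theorem~\ref{t:R3} shrinks as $\kappa$ grows, so we may let $\kappa\ge3$ denote the order of contact at $\xi_0$.

Suppose first that $\kappa<\infty$. Then $\phi(u,0)=cu^\kappa+O(|u|^{\kappa+1})$ with $c\ne0$, and the curvature assumption gives $b=\phi_{uv}(0)\ne0$. The functions
\[
\phi_s(u,v)=s^{-\kappa}\phi(su,s^{\kappa-1}v)
\]
extend smoothly to $s=0$, with $\phi_0=cu^\kappa+buv$. At every point other than the origin, $\phi_0$ satisfies either $\partial_u\phi_0\ne0$ or \eqref{foldpt}. Consider the compact annulus
\[
\mathcal A=\big\{\tfrac12\le\max\{|u|,|v|^{1/(\kappa-1)}\}\le1\big\}.
\]
By Section~\ref{ss:fold}, the operators $T^{\phi_s}:L^p(\mathcal A)\to L^q$ are uniformly bounded for small $s$ in the range \eqref{foldrange}. Let $T_j$ be the part of $T^\phi$ over $\{(su,s^{\kappa-1}v):(u,v)\in\mathcal A\}$, where $s=2^{-j}$ is small. Undoing the scaling, we obtain in the same range
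\[
\|T_j\|_{L^p\to L^q}\lesssim2^{-j(\frac\kappa{p'}-\frac{2\kappa-1}q)}.
\]
If the second inequality in \eqref{kapparange} is strict, these bounds are summable. If it is an equality, then $p\le q$, and the point is either $\pt A$ or an interior point of the range \eqref{foldrange}. The first case is trivial, and the second follows from Lemma~\ref{l:bourgain}.

If $\kappa=\infty$, let $\nu=\pi_*(\chi\mu)$, where $\chi\ge0$ is a smooth cutoff equal to $1$ near $\xi_0$. By stationary phase, $|\widehat\nu(x)|\lesssim|x|^{-1}$ on $V$. The required estimate is the dual of Proposition~\ref{p:decay} with $n=2$.

\subsection{Necessity of the conditions}
For Theorem~\ref{t:compact}(a) this is Lemma~\ref{l:elem}(c). In the remaining cases $V$ is a hyperplane, and $Z=\{\xi:\nn(\xi)\in V\}$ contains an interior point $\xi_0$. Since the Gauss map is a local diffeomorphism, $Z$ is a $(d-1)$-dimensional manifold near $\xi_0$.

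\subsubsection{Necessity of \eqref{foldrange}}
Let $\theta\subset\Sigma$ be a cap of radius $\delta$ centered at $\xi\in Z$. Then $|E_\Sigma1_\theta|\gtrsim\delta^d$ on $c\delta^{-2}T$, where $T\subset V$ is the $\delta$-tube centered at the origin with direction $\nn(\xi)$. This set has measure $\sim\delta^{-d-1}$, so \eqref{R} forces $(d+1)/q\le d/p'$.

For a smooth bump $\chi$ at $\xi_0$, stationary phase gives $|E_\Sigma\chi(x)|\sim|x|^{-d/2}$ for large $x$ in an open cone of $V$. Hence $q>2$.

Now take $\sim\delta^{1-d}$ disjoint caps centered on $Z$. Their union has measure $\sim\delta$. Lemma~\ref{l:besi}, with $X=V$ and $L=c\delta^{-2}\mathrm{Id}$, gives
\[
\delta^{d-\frac{2d}q}\big(\log\tfrac1\delta\big)^{\frac12-\frac1q}\lesssim\delta^{\frac1p}.
\]
Since $q>2$, this forces $\frac1p+\frac{2d}q<d$. We have not used the sign of the curvature, so the first condition in \eqref{kapparange} is necessary as well.

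\subsubsection{Necessity of the second condition in \eqref{kapparange}}
Use the coordinates of \eqref{Tphi} at an interior point of order $\kappa$. If $\kappa<\infty$, then $|\phi|\lesssim|u|^\kappa+|uv|+v^2$. Thus $|\phi|\lesssim s^\kappa$ on
\[
S_s=\{s<u\le2s,\ |v|\le s^{\kappa-1}\}.
\]
It follows that $|T^\phi1_{S_s}|\gtrsim s^\kappa$ for $|y|\le cs^{1-\kappa}$ and $|t|\le cs^{-\kappa}$. Hence $\CC(S_s)\gtrsim s^{\kappa/p'-(2\kappa-1)/q}$.

If $\kappa=\infty$ and $\Sigma$ is analytic, then $\phi(u,0)=0$ identically, so $|\phi|\lesssim|v|$. In the same way, $S_s=\{|u|\le c,\ s<v\le2s\}$ satisfies $\CC(S_s)\gtrsim s^{1/p'-2/q}$.

In both cases, letting $s\to0$ gives the second inequality in \eqref{kapparange}. If equality holds, then the sets $S_{2^{-j}}$ are disjoint and $\CC(S_{2^{-j}})\gtrsim1$ for all large $j$. Lemma~\ref{l:translate} then excludes $p>q$. \qed

\section{Proof of Theorem~\ref{t:parab}}\label{s:parab}

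\subsection{Initial reductions}
Write $Ef(x,t)=\int_{\R^d}e(x\cdot\xi+t|\xi|^2)f(\xi)\,d\xi$. By rotations in $x$, the identity $|E[f(\cdot-\xi_0)](x,t)|=|Ef(x+2t\xi_0,t)|$ and Lemma~\ref{l:elem}(a), we may assume that
\[
V=\operatorname{span}(e_1,\dots,e_k)\qquad\text{or}\qquad V=\operatorname{span}(e_1,\dots,e_{k-1},e_{d+1}).
\]
In all cases, Theorem~\ref{t:input}(a) gives \eqref{S} on $[\pt A,\pt B)$.

\subsection{The case $k_*\le d$}\label{ss:small}
Here $V$ is contained in $V'=\{t=0\}$ or in $V'=\{x_{d-1}=x_d=0\}$, with equality if $k_*=d$. The projection of $\mu$ to $V'$ has density $1$ in the first case. In the second case, polar coordinates in $(\xi_{d-1},\xi_d)$ show that it has bounded density. So \eqref{R} holds for $V'$ on $[\pt A,\pt C]$. Since $\Omega_V\subset\Omega_{V'}$, the estimate \eqref{S} holds for $V$ on $[\pt A,\pt C]$, and by interpolation on $\triangle\pt{ABC}\setminus[\pt B,\pt C)$. This proves sufficiency in (a). It also proves sufficiency in (c), where the only point claimed for $k_*<d$ is $\pt A$.

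\subsection{The case $k_*=d+1$}
Now $V=\{x_d=0\}$. For $d=1$, part (a) does not occur, and the range $[\pt A,\pt E]$ in part (c) is in \cite[Theorem 4]{BS25}. For $d\ge2$, Proposition~\ref{p:fold} gives \eqref{R} on $[\pt A,\pt E)$ for $f$ supported near the origin. On this segment \eqref{R} is invariant under parabolic dilations, so it holds for all $f$. Interpolation with $[\pt A,\pt B)$ gives \eqref{S} on $\triangle\pt{ABE}\setminus[\pt B,\pt E]$.

\subsection{Non-horizontal lines}
Let $V$ be the $t$-axis and let $(p,q)$ satisfy the conditions in (b). Put $\sigma(p,q)=\frac d{p'}-\frac{d+2}q$. If $\sigma=0$, the point lies on $[\pt A,\pt B)$. So assume that $\sigma<0$.

The part of $E$ with $|\xi|\le1$ is bounded. This follows from Section~\ref{ss:small} and H\"older's inequality if $d\ge2$, and from \cite[Theorem 3]{BS25} or Proposition~\ref{p:decay} if $d=1$.

Let $S_j=\{2^j<|\xi|\le2^{j+1}\}$ for $j\ge0$. Split $S_j$ into $2d$ pieces, on each of which $\pm\xi_i\gtrsim2^j$ for some $i$ and some sign. The measure $\mu$ on such a piece projects to $\{x_i=0\}$ with density $O(2^{-j})$. Since $\Omega_V\subset\{|x_i|\le1/2\}$, Lemma~\ref{l:elem} gives $\CC(S_j)\lesssim2^{-j/2}$ at $\pt C$. As $\sigma(2,2)=-1$, interpolation with $[\pt A,\pt B)$ yields
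\begin{equation}\label{dyadic}
\CC(S_j)\lesssim2^{j\sigma(p,q)/2}\qquad\text{on }\triangle\pt{ABC}\setminus[\pt B,\pt C).
\end{equation}
If $p<q$, this bound applies and is summable.

If $p\ge q$, the conditions in (b) imply $2\le q<2(d+1)/d$. Apply \eqref{dyadic} at $(\tilde p,q)$, where $\tilde p=2$ if $q=2$, and $\tilde p$ is slightly less than $q$ otherwise. H\"older's inequality on $S_j$ gives $\CC(S_j)\lesssim2^{j\alpha}$ at $(p,q)$, with
\[
\alpha=\frac{\sigma(\tilde p,q)}2+\frac d{\tilde p}-\frac dp.
\]
At $\tilde p=q$ this equals $\frac d2-\frac1q-\frac dp$, which is negative. So we can choose $\tilde p$ with $\alpha<0$ and sum over $j$.

\subsection{Necessity of the conditions}

\subsubsection{Scaling}
Lemma~\ref{l:elem}(c) gives $q\ge\max\{2,p'\}$. For $f=1_{B(0,\lambda)}$ we have $|Ef|\gtrsim\lambda^d$ on the box $\{|x|\le c/\lambda,\ |t|\le c/\lambda^2\}$. This box meets $\Omega_V$ in measure $\gtrsim\lambda^{-k_*}$ if $\lambda\le1$, and in measure $\gtrsim\lambda^{-d-2}$ if $\lambda\ge1$. This proves \eqref{scaling}. The box meets $V$ in measure $\sim\lambda^{-k_*}$ for all $\lambda>0$, so \eqref{R} requires $k_*/q=d/p'$. The extra condition for $d=1$ in (b) is already necessary for a compact arc \cite[Theorem 3]{BS25}.

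\subsubsection{Subspaces containing a horizontal vector}
Here $e_1\in V$. Testing \eqref{S} on $g(\xi_1)$ times a fixed narrow bump in the other variables reduces us to $d=1$ and a horizontal strip. The sets $\theta_i=[i,i+1)$, $0\le i<N$, satisfy $|E1_{\theta_i}|\gtrsim1$ when $|x+2it|$ and $|t|$ are small. Lemma~\ref{l:besi}, with $\delta=1/N$ and $L(x,t)=c(Nx,t)$, gives
\[
N^{\frac1q}(\log N)^{\frac12-\frac1q}\lesssim N^{\frac1p}.
\]
Thus $p<q$ or $p=q=2$.

\subsubsection{Necessity of $d/p+1/q>d/2$}
Let $N=2^j$ be large. Choose $\sim N^{d/2}$ disjoint cubes $\theta_i\subset S_j$ of side $N^{1/2}$, with centers $\xi_i$. Then
\[
|E1_{\theta_i}(x,t)|\gtrsim N^{d/2}\qquad\text{if }|x+2t\xi_i|\le c_0N^{-1/2}\text{ and }|t|\le c_0N^{-1}.
\]
Apply Lemma~\ref{l:besi} in $X=\R^{d+1}$ with $\delta=N^{-1/2}$, with $L(x,t)=c(x,t/N)$, and with tubes in the directions $(-2\xi_i/N,1)$. For small $c$ we have $LB\subset B(0,1/2)\subset\Omega_V$. Therefore, for $q\ge2$,
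\begin{equation}\label{lower}
\CC(S_j)\gtrsim2^{j(\frac d2-\frac1q-\frac dp)}j^{\frac12-\frac1q}.
\end{equation}
This excludes $\frac dp+\frac1q<\frac d2$, and it excludes equality when $q>2$. If equality holds and $q=2$, then $p>2$ and $\CC(S_j)\gtrsim1$ for all large $j$. Lemma~\ref{l:translate} shows that \eqref{S} fails in this case too. \qed

\section{Proof of Theorem~\ref{t:plane}}\label{s:plane}

We may assume that $N$ is large. We may also take $V$ to be the $t$-axis, since the reduction in Section~\ref{s:parab} shifts frequencies by $O(1)$.

\subsection{Upper bound}
We have $\frac1p+\frac2q<1$, so the frequencies $|\xi|\le1$ contribute $O(1)$ by \cite[Theorem 3]{BS25}. By symmetry, let $f$ be supported in $[1,N]$. Plancherel's theorem in $t$ gives
\begin{equation}\label{kato}
\|Ef\|_{L^2(\Omega_V)}^2=\int_1^N\frac{|f(\xi)|^2}{2\xi}\,d\xi.
\end{equation}
So the norm at $\pt D$ is $O((\log N)^{1/2})$. By interpolation, it remains to show that the norm at $\pt B$ is $O((\log N)^{1/4})$.

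Partition the line into intervals $I$ of length $1/N$, put $f_I=f1_I$, and expand $(Ef)^2=\sum_{I,I'}Ef_IEf_{I'}$. Consider first the pairs that are neither equal nor adjacent. We use the change of variables $(\xi,\eta)\mapsto(\xi+\eta,\xi^2+\eta^2)$, as in \cite{Fef70}, and Plancherel's theorem. The squared $L^2(\R^2)$ norm of the sum over these pairs is at most a constant times
\[
\iint_{1/N\le|\xi-\eta|\le N}\frac{|f(\xi)|^2|f(\eta)|^2}{|\xi-\eta|}\,d\xi\,d\eta\lesssim(\log N)\|f\|_4^4.
\]
The sum over the other pairs is pointwise at most $3H$, where $H=\sum_I|Ef_I|^2$. The Cauchy--Schwarz inequality gives $\|H\|_\infty\le N^{-1}\|f\|_2^2$, and \eqref{kato} gives $\|H\|_{L^1(\Omega_V)}\le\|f\|_2^2$. Hence
\[
\|H\|_{L^2(\Omega_V)}^2\le N^{-1}\|f\|_2^4\le\|f\|_4^4,
\]
which proves the bound at $\pt B$.

\subsection{Lower bound}
Let $J=\lfloor\log_2N\rfloor-1$. On the line $\frac1p+\frac1q=\frac12$, the estimate \eqref{lower} reads $\CC(S_j)\gtrsim j^{1/2-1/q}$ for large $j$. If $q=4$, take $j=J$. If $q<4$, then $p>q$, and Lemma~\ref{l:translate} gives
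\[
\CC([-N,N])\gtrsim\Big(\sum_{J/2\le j\le J}j^{r(\frac12-\frac1q)}\Big)^{1/r}\sim J^{\frac12-\frac1p}=J^{\frac1q}.
\]
This proves the first assertion of the theorem. In particular, \eqref{S} fails on $(\pt B,\pt D)$, and the second assertion follows from \cite[Theorem 4]{BS25}. \qed

\begin{thebibliography}{99}

\bibitem{BCSS89} W. Beckner, A. Carbery, S. Semmes and F. Soria, \emph{A note on restriction of the Fourier transform to spheres}, Bull. London Math. Soc. 21 (1989).

\bibitem{BN21} J. Bennett and S. Nakamura, \emph{Tomography bounds for the Fourier extension operator and applications}, Math. Ann. 380 (2021).

\bibitem{BNS24} J. Bennett, S. Nakamura and S. Shiraki, \emph{Tomographic Fourier extension identities for submanifolds of $\R^n$}, Selecta Math. 30 (2024).

\bibitem{BeSe09} J. Bennett and A. Seeger, \emph{The Fourier extension operator on large spheres and related oscillatory integrals}, Proc. London Math. Soc. 98 (2009).

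\bibitem{Bou85} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985).

\bibitem{BS25} A. Bulj and S. Shiraki, \emph{Fourier extension estimates on a strip in $\R^2$}, arXiv:2508.20463.

\bibitem{Chu26} P.-h. Chung, \emph{The sharp Fourier extension estimate for the sphere}, arXiv:2611.11060.

\bibitem{Cor77} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977).

\bibitem{Fef70} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970).

\bibitem{GS94} A. Greenleaf and A. Seeger, \emph{Fourier integral operators with fold singularities}, J. Reine Angew. Math. 455 (1994).

\bibitem{Guth16} L. Guth, \emph{A restriction estimate using polynomial partitioning}, J. Amer. Math. Soc. 29 (2016).

\bibitem{GIOW20} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).

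\bibitem{Hor60} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. 104 (1960).

\bibitem{Kei99} U. Keich, \emph{On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. 31 (1999).

\bibitem{OAI26} OpenAI, \emph{Local smoothing for the Euclidean wave equation}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Tao99} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999).

\bibitem{TVV98} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998).

\bibitem{WW24} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{XW26a} X. Wang, \emph{Restriction estimates using multilinear Kakeya}, arXiv:2610.17752.

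\bibitem{XW26b} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective}, arXiv:2611.30274.

\bibitem{Zyg74} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974).

\end{thebibliography}

\end{document}
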